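\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\RP{\mathbb{R}\mathrm{P}}
\def\cv{\mathcal{V}}
\def\can{\mathrm{can}}
\def\Int{\operatorname{Int}}
\def\eps{\varepsilon}
\def\pp{\partial}

\begin{document}

\title{Open sets of Lagrangians of infinite Gromov width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lagrangian surface, relative Gromov width, uniruling, Lagrangian cap, monotone Lagrangian}


\begin{abstract}
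Lagrangian tori in $\CC^2$ have finite relative Gromov width. The known closed Lagrangian surfaces of infinite width contain an exact cap, which a generic perturbation destroys. We show that finiteness also fails for generic surfaces: every closed Lagrangian surface in $\CC^2$ can be modified in an arbitrarily small ball so that the result, and every Lagrangian $C^1$-close to it, has infinite width. We determine the topological types of the Lagrangian surfaces of infinite width, and we construct monotone Lagrangians of infinite width in $\CC^n$ for all $n \geqslant 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{The problem}

Let $L$ be a closed Lagrangian submanifold of $\CC^n$, and let $B^{2n}(a)$ be the open ball of capacity $a = \pi r^2$. Following Barraud and Cornea~\cite{BC06,BC07}, the \emph{relative Gromov width} of~$L$ is
$$
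w(L) \,=\, \sup \left\{ a \;\middle|\;
\begin{array}{l}
\text{there is a symplectic embedding } e \colon B^{2n}(a) \to \CC^n \\
\text{with } e^{-1}(L) = B^{2n}(a) \cap \RR^n
\end{array} \right\}.
$$
Since $\CC^n$ has infinite volume, nothing elementary bounds this number. It is finite if $L$ is \emph{uniruled}, that is, if for generic compatible almost complex structures every point of $L$ lies on the boundary of a non-constant holomorphic disc of uniformly bounded area. Barraud and Cornea conjectured that displaceable Lagrangians are uniruled. In $\CC^2$ this is true for orientable surfaces. Dimitroglou Rizell~\cite{DR15} found non-orientable counterexamples, but his argument needs some periods of the Lagrangian to vanish. This leaves the problem whether a \emph{generic} Lagrangian surface in $\CC^2$ is uniruled, or at least has finite width. We show that the answer is no.

\begin{theorem} \label{t:local}
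Let $L \subset \CC^2$ be a closed connected Lagrangian surface, and let $U \subset \CC^2$ be an open set that meets~$L$. There is a Lagrangian surface $L^\sharp$, diffeomorphic to $L \,\#\, 8\,\RP^2$ and equal to $L$ outside of~$U$, such that
$$
w(L') \,=\, \infty
$$
for every Lagrangian $L'$ in a $C^1$-neighbourhood of~$L^\sharp$.
\end{theorem}

In particular, the interior of the set of Lagrangian surfaces of infinite width is dense, for the Hausdorff distance, in the set of all closed connected Lagrangian surfaces.

To see what has to be done, let $L$ be the Clifford torus. The width of the dilated torus $\sqrt t\, L$ is $t\,w(L)$. This says nothing about $w(L)$, because the dilation changes the periods and so is not a Hamiltonian isotopy. The surface $L^\sharp$ will be the graph over $L$ of a closed $1$-form with two poles of residues $\pm \eps$, with a small non-orientable surface glued in at each pole. If one pole is carried around a loop in~$L$, the period of this form along a dual loop changes by~$\eps$. Repeating this motion, we can undo the effect of an arbitrarily large dilation on the periods, without ever leaving a thin neighbourhood of the dilated torus.

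\subsection{Finite width and exact caps}

Write $\lambda = \frac 12 \sum (x_j\, dy_j - y_j\, dx_j)$. The class $[\lambda|_L] \in H^1(L;\RR)$ is the \emph{Liouville class} of~$L$, and its values on loops are the \emph{periods}. We call $L$ \emph{monotone} if its Liouville class is a positive multiple of its Maslov class~$\mu$. The width of a closed Lagrangian $L \subset \CC^n$ is known to be finite in the following cases.

\begin{enumerate}
\item $L$ is monotone with minimal Maslov number at least two (Biran--Cornea~\cite{BiCo09}, Charette~\cite{Ch12}).
\item $L$ is orientable and has a metric of non-positive curvature (Borman--McLean~\cite{BM14}).
\item $L$ is an orientable surface. This is a special case of~(2), and Charette~\cite{Ch15} proved the conjecture of Barraud and Cornea for such surfaces.
\end{enumerate}

In the other direction, say that $L$ has an \emph{exact cap} if it is a cone over a Legendrian submanifold near a sphere centred at the origin, and if on the part of $L$ outside this sphere $\lambda$ has a primitive that vanishes on the boundary. Such a cap can be dilated by a Hamiltonian isotopy, which gives the following result.

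\begin{theorem}[Dimitroglou Rizell~\cite{DR15}] \label{t:DR}
A closed Lagrangian in $\CC^n$ with a non-empty exact cap has infinite width and is not uniruled.
\end{theorem}

For $n \geqslant 3$ this applies to the Lagrangians of Ekholm--Eliashberg--Murphy--Smith~\cite{EEMS13}. For $n=2$ it applies, as is pointed out in~\cite{DR15}, to non-orientable surfaces built from the caps of Lin~\cite{Lin16}. To our knowledge, all earlier examples of infinite width in $\CC^n$ come from exact caps. Lin's caps have positive genus, so they do not stay exact under a generic perturbation. Moreover, Theorem~\ref{t:DR} does not say which surfaces occur, nor whether they can be monotone.

\subsection{Main results}

Besides Theorem~\ref{t:local}, we answer these last two questions. Recall that a closed connected surface has a Lagrangian embedding into $\CC^2$ exactly if it is a torus, or if it is non-orientable with Euler characteristic in $\{-4,-8,-12,\dots\}$. This is due to Givental~\cite{Gi86} and Audin~\cite{Au90}, and for the Klein bottle to Shevchishin~\cite{Sh09} and Nemirovski~\cite{Ne09}.

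\begin{theorem} \label{t:types}
For every $j \geqslant 1$ there is a closed connected non-orientable Lagrangian surface $L \subset \CC^2$ with $\chi(L) = -4j$ such that all Lagrangians in a $C^1$-neighbourhood of $L$ have infinite width.
\end{theorem}

For $j \geqslant 2$ this follows from Theorem~\ref{t:local}. The smallest case $j=1$ needs a different construction. Together with~(3) we obtain the following classification.

\begin{corollary} \label{c:types}
Among the closed connected surfaces that have a Lagrangian embedding into~$\CC^2$, the torus is the only one for which all such embeddings have finite width. It is also the only one for which the embeddings of finite width are $C^1$-dense.
\end{corollary}

Our last result shows that the assumption on the Maslov number in~(1) cannot be dropped in any dimension $n \geqslant 2$.

\begin{theorem} \label{t:monotone}
For every $n \geqslant 2$ there is a closed connected monotone Lagrangian in $\CC^n$ of infinite width.
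\end{theorem}

The proofs of Theorems~\ref{t:local} and~\ref{t:types} use no caps. From~\cite{DR15} we take the idea of making a dilation Hamiltonian. The proof of Theorem~\ref{t:monotone} stays closer to~\cite{DR15}, and relies on~\cite{CT16,Lin16} and on the smoothing of a conical singularity studied in~\cite{Gi86,NS16}.

\medskip \noindent
{\bf Structure of the paper.}
Section~\ref{s:blocks} collects the pieces from which our surfaces are built. In Section~\ref{s:poles} we introduce graphs with poles and show that moving a pole changes the periods; this is the main point of the paper. Theorem~\ref{t:local} is proved in Section~\ref{s:proof1}, and the other results in Section~\ref{s:proof2}.

\section{Building blocks} \label{s:blocks}

\subsection{Exact isotopies and boxes}

An isotopy of Lagrangian embeddings $f_t$ of a closed manifold into an exact symplectic manifold $(M,d\lambda)$ is \emph{exact} if the class $[f_t^*\lambda]$ does not depend on~$t$. The images are then related by a compactly supported Hamiltonian isotopy, see~\cite[Section~6.1]{Po01}. Hence the width is constant along exact isotopies in~$\CC^n$.

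All our lower bounds for the width come from the following observation.

\begin{lemma} \label{l:box}
Assume that the box $\{ |q_i| < u_i,\ |p_i| < v_i,\ i=1,2 \} \subset T^*\RR^2$ symplectically embeds into $\CC^2$ in such a way that the preimage of $L$ is $\{p=0\}$. Then
$$
w(L) \,\geqslant\, \pi \min \{u_1v_1, u_2v_2\}.
$$
\end{lemma}

\begin{proof}
A linear map $(q_i,p_i) \mapsto (c_i q_i, p_i/c_i)$ preserves $\{p=0\}$ and takes the box to a product of two squares of half-sides $\sqrt{u_iv_i}$. This product contains the ball of the stated capacity.
\end{proof}

We shall also use non-exact isotopies. Let $N$ be a compact Lagrangian surface, possibly with boundary, and let $\beta$ be a closed $1$-form on~$N$. Extend $\beta$ to a neighbourhood of $N$ by pulling it back along a tubular neighbourhood projection, and define a symplectic vector field $Z$ by $\iota_Z \omega = \beta$. For small $\beta$ we write $N^\beta$ for the image of $N$ under the time-one map of~$Z$. By Cartan's formula,
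\begin{equation} \label{e:flux}
[\lambda|_{N^\beta}] \,=\, [\lambda|_N] + [\beta].
\end{equation}

\subsection{Adding crosscaps}

The following construction is well known, cf.~\cite{Gi86,Po91}.

\begin{lemma} \label{l:crosscaps}
Let $N$ be a Lagrangian surface and let $W$ be a neighbourhood of an interior point of~$N$. There is a Lagrangian surface diffeomorphic to $N \,\#\, 4\,\RP^2$ that agrees with $N$ outside a compact subset of~$W$.
\end{lemma}

\begin{proof}
The Lagrangian plane $\Pi = \{ z_2 = \bar z_1 + 1\}$ meets the torus $\{|z_1| = |z_2| = 1\}$ where $|z_1| = |z_1+1| = 1$. These are two transverse intersection points. Lagrangian surgery~\cite{Po91} at both points gives a connected embedded Lagrangian~$G$ that agrees with $\Pi$ outside a compact set and has $\chi(G) = \chi(\Pi) - 4$. After rescaling, we can insert $G$ into a Darboux chart for the pair $(W,N)$.

If we do this for a torus in~$\CC^2$, we get a closed Lagrangian with Euler characteristic~$-4$. A closed orientable Lagrangian surface in $\CC^2$ has Euler characteristic zero, because its self-intersection number vanishes. So $G$ is non-orientable, that is, $G \cong \RR^2 \,\#\, 4\,\RP^2$.
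\end{proof}

Non-orientability enters the proofs of Theorems~\ref{t:local} and~\ref{t:types} through the next lemma.

\begin{lemma} \label{l:extend}
Let $N$ be a compact connected non-orientable surface with boundary. Every closed $1$-form defined near $\pp N$ agrees near $\pp N$ with a closed $1$-form on~$N$.
\end{lemma}

\begin{proof}
The obstruction lies in $H^2(N,\pp N;\RR)$, and this group vanishes.
\end{proof}

\subsection{M\"obius bands} \label{ss:moebius}

On $(\CC \setminus \{0\})^2$ introduce coordinates $x,H \in \RR$ and $s,\theta \in \RR/\ZZ$ by
$$
z_1 = \sqrt{\tfrac{x}{\pi}}\; e^{2\pi i (s+2\theta)}, \qquad
z_2 = \sqrt{\tfrac{2x-H}{\pi}}\; e^{-2\pi i \theta}.
$$
Their range is given by $x>0$ and $2x > H$, and
\begin{equation} \label{e:lambda}
\lambda \,=\, x\, ds + H\, d\theta .
\end{equation}
The function $H = 2\pi|z_1|^2 - \pi |z_2|^2$ generates the circle action with weights $(2,-1)$, which translates~$\theta$. For $h \geqslant 0$ and an embedded arc $\Gamma$ in the half-cylinder $\{(s,x) \mid x > h/2\}$, the surface
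$$
C(\Gamma,h) \,=\, \{ (s,x) \in \Gamma,\ H = h \}
$$
is a Lagrangian cylinder. For the ray $\Gamma = \{s=s_0\}$ its closure in $\CC^2$ is
$$
M(s_0,h) \,=\, \left\{ \Bigl( \sqrt{\tfrac{h+\pi u^2}{2\pi}}\; e^{2\pi i(s_0+2\theta)},\; u\, e^{-2\pi i\theta} \Bigr) \;\middle|\; u \in \RR,\ \theta \in \RR/\ZZ \right\}.
$$
If $h>0$, this parametrization is an immersion whose only identifications are $(u,\theta) \sim (-u,\theta+\frac 12)$. So $M(s_0,h)$ is an embedded Lagrangian M\"obius band. The set $M(s_0,0)$ is the cone over a Legendrian unknot. These bands and cones go back to~\cite{Gi86}, see also~\cite{NS16}.

Assume that a Lagrangian $N$ agrees with $C(\Gamma,h)$ near a boundary circle, and that $\beta = c\, d\theta$ there. We then always extend $\beta$ by $c\,d\theta$ near this circle. Thus $Z = c\, \pp_H$ there, and $N^\beta$ agrees with $C(\Gamma,h+c)$ near the corresponding boundary circle.

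\section{Graphs with poles} \label{s:poles}

Throughout this section, $L$ is a closed connected surface with a Riemannian metric, and $D_+,D_- \subset L$ are two disjoint closed discs. We set $L_0 = L \setminus \Int (D_+ \cup D_-)$. Let $\pi \colon T^*L \to L$ be the projection, $\lambda_{\can}$ the canonical $1$-form, and $T^*_\delta L = \{|p| < \delta\}$. For a closed Lagrangian $\Lambda \subset T^*L$ and a closed $1$-form $\eta$ on~$L$, we write $\Lambda + \eta$ for the fibrewise translate of~$\Lambda$. Then
\begin{equation} \label{e:translate}
[\lambda_{\can}|_{\Lambda+\eta}] \,=\, [\lambda_{\can}|_\Lambda] + \pi^*[\eta] \,\in\, H^1(\Lambda;\RR).
\end{equation}

\subsection{Definition and existence}

\begin{definition}
For $\delta>0$ let $\cv(\delta)$ be the set of closed Lagrangian submanifolds $\Lambda \subset T^*_\delta L$ such that $\Lambda \cap \pi^{-1}(L_0)$ is the graph of a smooth $1$-form $\beta$ on $L_0$ whose \emph{residue}
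$$
\eps \,=\, \int_{\pp D_+} \beta
$$
is not zero.
\end{definition}

Nothing is required over $D_\pm$ except for the bound $|p|<\delta$. By compactness, $\Lambda$ is a graph over a neighbourhood of~$L_0$. It follows that $\cv(\delta)$ is open in the $C^1$-topology.

\begin{lemma} \label{l:exist}
Let $D \subset L$ be a closed disc with $D_\pm \subset \Int D$. For every $\delta>0$ there is $\Lambda \in \cv(\delta)$ that is diffeomorphic to $L \,\#\, 8\,\RP^2$ and agrees with the zero section over $L \setminus D$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:crosscaps} to the zero section twice, inside the sets $T^*_\delta L \cap \pi^{-1}(\Int D_\pm)$, and call the result~$N$. On the pair of pants $D \cap L_0$ there is a closed $1$-form that vanishes near $\pp D$ and has period $1$ on~$\pp D_+$. Extend it by zero over $L \setminus D$, and by Lemma~\ref{l:extend} over the two non-orientable surfaces $N \cap \pi^{-1}(D_\pm)$. This gives a closed $1$-form $\zeta$ on~$N$. For small $\eps>0$, the Lagrangian $\Lambda = N^{\eps \zeta}$ lies in $T^*_\delta L$, agrees with the zero section over $L \setminus D$, and is a graph over~$L_0$. Its residue is $\eps$ by~\eqref{e:flux}.
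\end{proof}

\subsection{Moving a pole}

Every class in $H^1(L;\ZZ)$ is dual to a co-oriented closed $1$-dimensional submanifold. We can therefore fix co-oriented simple closed curves $c_1, \dots, c_m$ whose dual classes form a basis of $H^1(L;\RR)$. We also fix closed $1$-forms $\xi_1, \dots, \xi_m$ representing these classes, and set
$$
Q(\rho) \,=\, \Bigl\{ \sum a_i \xi_i \;\Big|\; |a_i| \leqslant \rho \text{ for all } i \Bigr\}.
$$

\begin{proposition} \label{p:move}
There is a constant $R \geqslant 1$, independent of $\delta$, with the following property. Let $\Lambda \in \cv(\delta)$ have residue~$\eps$, and let $\eta, \eta' \in Q(|\eps|)$ satisfy
$$
\eta' - \eta \,\in\, \eps\, (\ZZ \xi_1 + \dots + \ZZ \xi_m).
$$
Then the submanifolds $\Lambda + \eta$ and $\Lambda + \eta'$ are joined by an exact isotopy in $T^*_{R\delta}L$.
\end{proposition}

This does not contradict~\eqref{e:translate}, since the isotopy does not end with the obvious identification of $\Lambda+\eta$ and $\Lambda+\eta'$.

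\begin{proof}
We can pass from $\eta$ to $\eta'$ inside $Q(|\eps|)$ by steps $\pm \eps \xi_i$. So we may assume that $\eta' - \eta$ is one such step.

Choose an embedded annulus $A = \RR/\ZZ \times [-2,2] \subset L \setminus D_-$ whose core is isotopic to $c_i$ and such that $D_+ \subset \RR/\ZZ \times (-1,1)$. To find it, start with a tubular neighbourhood of $c_i$ and move two small discs, one inside and one outside, to $D_+$ and $D_-$ by an isotopy of~$L$. Let $(\phi,u)$ be the coordinates on~$A$. Take a smooth function $\kappa(u)$ that equals $1$ on $[-1,1]$ and vanishes near $u = \pm 2$, and define an isotopy of $L$ supported in $A$ by
$$
g_t(\phi,u) \,=\, (\phi + t\, \kappa(u),\, u), \qquad t \in [-1,1].
$$
Let $g$ be $g_1$ or $g_{-1}$. Then $g$ is the identity outside the two collars $A_\pm = \{1 \leqslant \pm u \leqslant 2\} \subset L_0$, and in particular near $D_+ \cup D_-$.

The cotangent lifts $\hat g_t$ preserve $\lambda_{\can}$, so they define an exact isotopy from $\Lambda+\eta$ to $\hat g(\Lambda+\eta)$. Let $\beta$ be the closed form on $L_0$ whose graph is $\Lambda \cap \pi^{-1}(L_0)$. The closed form $\gamma = g_*\beta - \beta$ is supported in $A_+ \cup A_-$, and we extend it by zero to~$L$. Since $\hat g$ is the identity over~$D_\pm$, we have $\hat g(\Lambda) = \Lambda + \gamma$, and hence
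\begin{equation} \label{e:ghat}
\hat g(\Lambda+\eta) \,=\, \Lambda + \gamma + g_*\eta .
\end{equation}

We compute the class of~$\gamma$. On $A_\pm$ we have $\beta = b_\pm\, d\phi + df_\pm$ with constants~$b_\pm$. Stokes' theorem on $A \setminus \Int D_+$ shows that $|b_+ - b_-| = |\eps|$. For $g=g_1$ we find on $A_\pm$ that
$$
\gamma \,=\, -b_\pm\, \kappa'(u)\, du + d\,(f_\pm \circ g^{-1} - f_\pm).
$$
The functions $f_\pm \circ g^{-1} - f_\pm$ extend by zero to a smooth function on~$L$. The integral of $\kappa'$ is $1$ over $[-2,-1]$ and $-1$ over $[1,2]$. Thus $[\gamma]$ is $b_+ - b_-$ times the class dual to the core of~$A$, co-oriented by $\pp_u$. For $g=g_{-1}$ we get the opposite class. We choose $g$ such that $[\gamma] = [\eta' - \eta]$.

Since $g$ is isotopic to the identity, $\gamma + g_*\eta$ is cohomologous to~$\eta'$. By~\eqref{e:translate}, the linear interpolation between these two forms gives an exact isotopy from~\eqref{e:ghat} to $\Lambda + \eta'$.

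It remains to bound the two isotopies. We have $|\beta| < \delta$, and so $|\eps| \leqslant \delta \cdot \operatorname{length}(\pp D_+)$. The maps $\hat g_t$ increase the norm of a covector by at most a constant factor. Hence $\Lambda$, $\eta$, $\eta'$, $\gamma$ and their images under the $\hat g_t$ are bounded by a constant times~$\delta$. The constant depends only on the metric, the discs $D_\pm$, the forms $\xi_i$ and the $m$ isotopies chosen above.
\end{proof}

\section{Proof of Theorem~\ref{t:local}} \label{s:proof1}

Choose a metric on $L$, a closed disc $D \subset L \cap U$ and disjoint closed discs $D_\pm \subset \Int D$. Let $R$ be the constant of Proposition~\ref{p:move}. By Weinstein's theorem, for small $\delta>0$ the inclusion of $L$ extends to a symplectic embedding
$$
\iota \colon (T^*_{R\delta}L,\, d\lambda_{\can}) \to \CC^2
$$
that maps the part over $D$ into~$U$. Let $L^\sharp$ be the image under $\iota$ of the Lagrangian given by Lemma~\ref{l:exist}. It has the required diffeomorphism type and agrees with $L$ outside of~$U$. Since $\cv(\delta)$ is open, the theorem follows once we show that
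$$
w(\iota(\Lambda)) \,=\, \infty \quad \text{for every } \Lambda \in \cv(\delta).
$$

Fix $\Lambda \in \cv(\delta)$, with residue~$\eps$. For $t \geqslant 1$ define the symplectic embedding
$$
\iota_t \colon T^*_{tR\delta}L \to \CC^2, \qquad \iota_t(q,p) \,=\, \sqrt t \; \iota(q,p/t).
$$
Let $\alpha$ be the linear combination of the $\xi_i$ that represents the Liouville class of~$L$. The form $\iota_t^*\lambda - \lambda_{\can}$ is closed, and its class on the zero section is $t[\alpha]$. Together with~\eqref{e:translate} this shows that the Liouville class of $\iota_t(\Lambda+\eta)$ is
\begin{equation} \label{e:class}
[\lambda_{\can}|_\Lambda] + \pi^*[\eta + t\alpha].
\end{equation}
Call a pair $(t,\eta) \in [1,\infty) \times Q(|\eps|)$ \emph{admissible} if
$$
\eta + (t-1)\,\alpha \,\in\, \eps\, (\ZZ \xi_1 + \dots + \ZZ \xi_m).
$$
For such a pair $\Lambda + \eta$ lies in $T^*_{R\delta}L$, by Proposition~\ref{p:move}, so $\iota_t(\Lambda+\eta)$ is defined.

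\medskip \noindent
{\bf Step 1.}
{\it For every admissible pair, $\iota_t(\Lambda+\eta)$ is Hamiltonian isotopic to $\iota(\Lambda)$.}

\medskip
Because $\eps \neq 0$, for every $t \geqslant 1$ there is an admissible pair $(t,\eta)$ with $\eta \in Q(|\eps|/2)$. Applying $\iota_t$ to the isotopies of Proposition~\ref{p:move}, we see that all admissible pairs with the same $t$ give the same Hamiltonian isotopy class. Denote this class by $\mathcal L(t)$.

Let $(t,\eta)$ be admissible with $\eta \in Q(|\eps|/2)$. For $t' \geqslant 1$ near $t$, the pair $(t',\, \eta - (t'-t)\alpha)$ is admissible too. By~\eqref{e:class}, the isotopy
$$
t' \,\mapsto\, \iota_{t'} \bigl( \Lambda + \eta - (t'-t)\alpha \bigr)
$$
is exact. So $\mathcal L(t)$ is locally constant on $[1,\infty)$, and therefore constant. The pair $(1,0)$ is admissible and gives $\iota(\Lambda)$.

\medskip \noindent
{\bf Step 2.}
{\it There is $c>0$ such that $w(\iota_t(\Lambda+\eta)) \geqslant c\,(t-1)$ for every admissible pair.}

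\medskip
Fix a coordinate square $S \cong (-1,1)^2$ in $L_0$ that is relatively compact in its chart. Over $S$ the Lagrangian $\Lambda+\eta$ is the graph of the closed form $\beta+\eta$, whose norm is less than~$R\delta$. Translation by this form symplectically embeds $T^*_{(t-1)R\delta}S$ into the domain of~$\iota_t$, and the preimage of $\Lambda+\eta$ is the zero section. The set $T^*_{(t-1)R\delta}S$ contains a box $\{|q_i|<1,\ |p_i|<c'(t-1)\}$, where $c'>0$ does not depend on $t$ or~$\eta$. The claim now follows from Lemma~\ref{l:box}.

\medskip
The two steps give $w(\iota(\Lambda)) \geqslant c\,(t-1)$ for all $t \geqslant 1$. \qed

\section{Proof of Theorems~\ref{t:types} and~\ref{t:monotone}} \label{s:proof2}

We use the coordinates $(s,x,\theta,H)$ and the notation of Subsection~\ref{ss:moebius}.

\subsection{Proof of Theorem~\ref{t:types}}

The surface will consist of two M\"obius bands on different levels of~$H$, joined by a cylinder with crosscaps.

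\medskip \noindent
{\bf Step 1.} {\it Construction of a family of surfaces $L_\beta$.}

\medskip
Start with the cylinder $\{\frac 18 \leqslant s \leqslant \frac 38,\ x=5,\ H=1\}$ and apply Lemma~\ref{l:crosscaps} at $j$ interior points. We obtain a non-orientable Lagrangian $N$ with two boundary circles and $\chi(N) = -4j$, contained in
$$
W \,=\, \left\{ \tfrac 18 \leqslant s \leqslant \tfrac 38,\ |x-5|<1,\ |H-1|<\tfrac 12 \right\}.
$$
Choose a vector space $V$ of closed $1$-forms on $N$ that maps isomorphically to $H^1(N;\RR)$ and whose elements are constant multiples of $d\theta$ near each boundary circle. For small $\beta \in V$ the surface $N^\beta$ lies in~$W$. Near $s=\frac 18$ it agrees with $\{x=5,\ H=h\}$, and near $s = \frac 38$ with $\{x=5,\ H=h'\}$, where $h-1$ and $h'-1$ are the periods of $\beta$ on the two boundary circles. By Lemma~\ref{l:extend}, the small $\beta \in V$ with
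$$
h \,\neq\, h'
$$
form a non-empty open set $V' \subset V$.

For $\beta \in V'$ let $\Gamma$ be the arc in the $(s,x)$-cylinder that runs up the line $s=0$ from $x=h/2$ to $x=5$, and then along $x=5$ to $s=\frac 18$. Let $\Gamma'$ run from $(\frac 38,5)$ along $x=5$ to $s=\frac 12$, and then down to $x = h'/2$. We round off both corners within $\{x>4\}$, independently of~$\beta$. Define
$$
L_\beta \,=\, \overline{C(\Gamma,h)} \,\cup\, N^\beta \,\cup\, \overline{C(\Gamma',h')}.
$$
On $\{x \leqslant 4\}$ the first and the last piece agree with $M(0,h)$ and $M(\frac 12,h')$, so they are smooth M\"obius bands. They are disjoint because $h \neq h'$, and they meet $N^\beta$ only along its boundary. Hence $L_\beta$ is a closed connected embedded Lagrangian. It is non-orientable, and $\chi(L_\beta) = -4j$.

\medskip \noindent
{\bf Step 2.} $w(L_\beta) = \infty$.

\medskip
In the $(s,x)$-cylinder consider the subarc $I = \{s=0,\ 1<x<3\}$ of $\Gamma$ and the open set
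$$
O \,=\, \{ 0<s<1,\ x>1 \} \setminus \left( [0,\tfrac 38] \times [4,6] \right).
$$
No point of $L_\beta \cap \{H=h\}$ projects to~$O$. Indeed, $\Gamma$ and the projection of $W$ avoid~$O$, and the second M\"obius band lies on another level of~$H$. The set $O$ is adjacent to $I$ from \emph{both} sides, namely along $s=0$ and along $s=1$.

Fix $T>6$. Choose a closed disc $E_+$ that is attached to a subarc of $I$ from the side $s=0$ and otherwise lies in $O \cap \{s<\frac 34\}$, such that
$$
E_+ \cap \left( (\tfrac 38,\tfrac 58) \times (T,2T) \right) \,=\, [\tfrac 12,\tfrac 58) \times (T,2T).
$$
The strip $\{\frac 34<s<1,\ x>1\} \subset O$ has infinite area. So we can choose a second disc $E_-$ of the same area as~$E_+$, attached from the side $s=1$ to a subarc of $I$ disjoint from the first one, and otherwise contained in this strip.

Now push $\Gamma$ across $E_+$ and $E_-$ simultaneously, sweeping out area at the same rate in both discs. This is an isotopy $\Gamma_t$, $t \in [0,1]$, of embedded arcs that changes only~$I$. Since the discs lie on opposite sides of~$\Gamma$, the integral $\int_{\Gamma_t} x\,ds$ is constant. Replace $C(\Gamma,h)$ by $C(\Gamma_t,h)$ in the definition of~$L_\beta$. The resulting Lagrangians $L_{\beta,t}$ are embedded, because the new points have $H=h$ and project to~$O$. By~\eqref{e:lambda} their periods do not depend on~$t$. Hence $w(L_\beta) = w(L_{\beta,1})$.

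The box
$$
\left\{ |x-\tfrac{3T}2| < \tfrac T2,\quad |s-\tfrac 12|<\tfrac 18,\quad |\theta|<\tfrac 12,\quad |H-h|<T \right\}
$$
lies in the range of our coordinates, and $L_{\beta,1}$ meets it exactly in $\{s=\frac 12,\ H=h\}$. Lemma~\ref{l:box} gives $w(L_\beta) \geqslant \pi T/16$. As $T$ was arbitrary, Step~2 follows.

\medskip \noindent
{\bf Step 3.} {\it Every Lagrangian $C^1$-close to $L_\beta$ is Hamiltonian isotopic to some $L_{\beta'}$.}

\medskip
The inclusion of the boundary into a M\"obius band is an isomorphism on real cohomology. So the restriction $H^1(L_\beta;\RR) \to H^1(N;\RR)$ is an isomorphism. By~\eqref{e:flux}, the Liouville classes of the surfaces $L_{\beta'}$ with $\beta' \in V'$ near $\beta$ therefore fill a neighbourhood of the Liouville class of~$L_\beta$. These surfaces depend smoothly on~$\beta'$.

A Lagrangian $L'$ that is $C^1$-close to $L_\beta$ thus has the same Liouville class as some nearby~$L_{\beta'}$. In a Weinstein neighbourhood of $L_\beta$ these two are graphs of cohomologous closed $1$-forms, and linear interpolation is an exact isotopy between them. By Step~2, $w(L') = \infty$. \qed

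\subsection{Proof of Theorem~\ref{t:monotone}}

We use two results on Legendrian knots in the standard contact $3$-sphere.

\begin{itemize}
\item After sufficiently many stabilizations, every Legendrian knot is the negative end of an embedded exact Lagrangian cobordism in the symplectization with empty positive end (Lin~\cite{Lin16}).
\item Any stabilized Legendrian knot is joined to any other one by an embedded exact non-orientable Lagrangian cobordism (Capovilla-Searle--Traynor~\cite{CT16}). This is proved there for $\RR^3$, which is the complement of a point in~$S^3$.
\end{itemize}

\noindent
{\bf Step 1.} {\it The case $n=2$.}

\medskip
On an invariant Lagrangian cylinder, an orbit of the circle action with weights $(2,-1)$ has Maslov index $2\,(2-1) = 2$. The link of the cone $M(0,0)$ is therefore a Legendrian unknot with rotation number~$\pm 1$, and so it is stabilized~\cite{EF09}. Concatenating cobordisms given by the two results above and rescaling, we obtain a bounded connected exact Lagrangian $K$, properly embedded in $\CC^2 \setminus \{0\}$, that agrees with $M(0,0)$ in $B^4(12) \setminus \{0\}$. On the cone we have $\pi |z|^2 = 3x$. Let $N = K \setminus B^4(6)$. This is a compact surface with the collar $\{s=0,\ H=0,\ 2 \leqslant x < 4\}$.

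We now smooth the cone point, as in~\cite{NS16}, and choose the periods with care. The class $\frac 12 \mu \in H^1(N;\RR)$ takes the value $1$ on the boundary orbit. So it has a representative $\beta$ that equals $d\theta$ on the collar. For small $h>0$ set
$$
L_h \,=\, \bigl( M(0,h) \cap \{x \leqslant 2\} \bigr) \,\cup\, N^{h\beta}.
$$
This is a smooth family of closed embedded Lagrangians, and $L_h$ agrees with $M(0,h)$ in~$B^4(11)$. As in Step~3 above, a class in $H^1(L_h;\RR)$ is determined by its restriction to~$N^{h\beta}$. Since $N$ is exact, \eqref{e:flux} gives
$$
[\lambda|_{L_h}] \,=\, \tfrac h2\, \mu .
$$
Hence the rescaled surfaces $h^{-1/2} L_h$ are monotone, and they all have Liouville class $\frac 12 \mu$. They form an exact isotopy, so they have a common width~$w$.

For small $h$ the box
$$
\left\{ |x-\tfrac 52|<\tfrac 12,\quad |s|<\tfrac 12,\quad |\theta|<\tfrac 12,\quad |H-h|<1 \right\}
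$$
lies in $B^4(11)$, because $\pi|z|^2 = 3x-H$. It meets $L_h$ exactly in $\{s=0,\ H=h\}$. By Lemma~\ref{l:box}, $w = w(L_h)/h \geqslant \pi/(4h)$. Letting $h \to 0$ we find $w = \infty$.

\medskip \noindent
{\bf Step 2.} {\it The case $n>2$.}

\medskip
We use the product construction from~\cite{DR15}. Let $L \subset \CC^2 = T^*\RR^2$ be one of the surfaces from Step~1. An open embedding $\RR^2 \times T^{n-2} \to \RR^n$ induces a symplectic embedding
$$
T^*\RR^2 \times T^*T^{n-2} \,\to\, T^*\RR^n = \CC^n
$$
that preserves the canonical $1$-forms and the cotangent fibres. Consider the image of the product of $L$ with the zero section. Its Liouville class and its Maslov class are pulled back from~$L$, so it is monotone.

The cotangent bundle of a coordinate cube in $T^{n-2}$ contains balls of any capacity that meet the zero section in their real part. Moreover, $B^{2n}(a) \subset B^4(a) \times B^{2n-4}(a)$. So the width of the product is infinite. \qed

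\begin{remarks}
{\bf 1.}
The generic members of the open sets in Theorems~\ref{t:local} and~\ref{t:types} contain no exact subsurface of positive genus, and neither do their Hamiltonian images. Indeed, for a dense set of them the Liouville class vanishes only on the torsion subgroup $\ZZ/2$ of the first homology. Torsion classes have Maslov index zero and are therefore two-sided. So the mod~$2$ intersection form of an exact subsurface vanishes, which means that the subsurface is planar. In particular, these Lagrangians do not contain one of Lin's caps.

\medskip \noindent
{\bf 2.}
Both constructions break down for orientable surfaces, as they must by~\cite{BM14,Ch15}. If the part of $\Lambda$ over $D_+$ is orientable, then Stokes' theorem forces $\eps=0$. In the same way, an orientable $N$ in the proof of Theorem~\ref{t:types} forces $h=h'$.

\medskip \noindent
{\bf 3.}
We have decided for which topological types the width can be infinite, but not for which individual embeddings it is. We also have no control on the genus of the surface in Theorem~\ref{t:monotone}.

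\begin{question*}
Is the set of embeddings of infinite width $C^1$-dense among all non-orientable closed Lagrangian surfaces in~$\CC^2$? Is there a monotone one with Euler characteristic~$-4$?
\end{question*}
\end{remarks}

\end{document}
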